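# Jump time and passage time of a watched decay: sharp bounds

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

An unstable atom and the detector that waits for it are usually given separate theories. The atom gets the uncertainty relations, which limit how fast it can change. The detector gets the quantum Zeno effect (QZE), according to which a prompt enough observer slows the change. In the laboratory both are present, and one would like a single bound that knows about both.

Schulman [1] described the duration of a transition by two quantities, the *jump time* and the *passage time*. With $\hbar=1$, lifetime $\tau_L$ and initial energy spread $\Delta H$, they are

$$\tau_J=\tau_Z^2/\tau_L,\qquad \tau_P=\pi\tau_Z/2,\qquad\text{where }\tau_Z=1/\Delta H. \tag{1}$$

He considered an apparatus of response time $\tau_R$ coupled only to the decay products. Assuming that $1/\tau_R$ dominates the energies of those products, he found the decay rate $4\tau_R/\tau_Z^2$ [1,2]. Observation should therefore hinder decay when $4\tau_R\lesssim\tau_J$, a criterion offered as a time scale only.

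The passage time is the Mandelstam–Tamm–Fleming bound [3,4] on reaching an orthogonal state. It is rigorous, but it does not notice the apparatus, which leaves $\Delta H$ unchanged. Schulman also gave an approximate construction, a "special state," that completes the decay in $\sqrt2\,\tau_P$.

Much else is known on each side. For an isolated system, the states that saturate or nearly saturate the passage time are analyzed in [5]. The optimal bound on the integrated survival probability, $3\pi\tau_Z/(5\sqrt5)$, is due to Gislason, Sabelli and Wood [6] (see [7] for a recent review). For absorbing detectors, Kiukas, Ruschhaupt, Schmidt and Werner [8] proved that a detection which is certain to occur takes at least $1.376\,\tau_Z$ on average. None of these bounds contains $\tau_R$, so none shows the QZE.

The dependence on measurement rate has been calculated for specified form factors [9,10], and exactly for two levels by Muga, Echanobe, del Campo and Lizuain [11]. There are also error estimates for the strong damping limit [12,13], non-Hermitian speed limits expressed through the complex spectrum [14], and bounds for pulsed observation that take the unwatched survival curve as input [15]. I have not found in this literature the fastest decay allowed by $\tau_Z$ and $\tau_R$ together.

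In this article I determine it, with no weak coupling assumption and no restriction on the form factor beyond finite $\Delta H$.

The main result is the shortest possible lifetime of a watched state, in closed form, for every $\tau_R$. It reduces to the bound of [6] at one extreme and to Schulman's rate at the other, and it turns the jump time into an exact threshold. For detectors of Schulman's type, the constant $1.376$ of [8] improves to the optimal $\sqrt2$.

I then find the passage time in the presence of the detector, which diverges at $4\tau_R=\tau_Z$. Finally, I show that every atom can be brought arbitrarily close to the extremal decays, which removes the factor $\sqrt2$ from the special state. Table 1 collects the notation.

**Table 1.** Characteristic times

| Time | Name | Meaning |
|---|---|---|
| $\tau_L$ | Lifetime | Lifetime without the apparatus |
| $\tau_Z$ | Zeno time | $1/\Delta H=1/\Omega$ |
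| $\tau_R$ | Response time | $1/(2\kappa)$, see (4) and (5) |
| $\tau_M$ | Monitored lifetime | Integrated survival probability with the apparatus |
| $\tau_{\min}$ | Shortest lifetime | Least possible $\tau_M$, see (8) and (10) |
| $\tau_C$ | Click time | Mean wait for the detector |
| $\tau_J,\ \tau_J^*$ | Jump times | The estimate (1) and the threshold (22) |
| $\tau_P,\ \tau_P^*$ | Passage times | Without and with the detector, see (1) and (24) |

## 2 Jump time

How prompt must a detector be before it is *certain* to prolong a life? To answer this, we look for the apparatus of given response time that gets the decay over with soonest.

### 2.1 The atom and its apparatus

As in [1], an *atom* consists of a level of energy zero, a self-adjoint energy operator $\omega$ for the decay products, and a coupling vector $\Phi\ne0$. An *apparatus* adds levels with energy operator $W$, coupled to the products by $\Theta$. It also contains a broad continuum that makes the irreversible record, represented by a bounded absorption operator $D\ge0$.

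Let $x$ be the survival amplitude, and let the vector $y$ contain the products and the added levels. Then

$$i\dot x=\Phi^\dagger y,\qquad i\dot y=\Phi x+(B-iD)y,\qquad B=\begin{pmatrix}\omega&\Theta^\dagger\\ \Theta&W\end{pmatrix}, \tag{2}$$

with $x(0)=1$ and $y(0)=0$. In the lower bounds, $B$ may be any self-adjoint operator, bounded or not. The squared norm of $\psi=(x,y)$ is the probability that there has been no click, and

$$\frac{d}{dt}\|\psi\|^2=-2\,y^\dagger Dy. \tag{3}$$

Put $\Omega=\|\Phi\|=1/\tau_Z$ and $\kappa=1/(2\tau_R)$. Every decay passes through the *doorway state* $e=\Phi/\Omega$. There are two natural ways to say that the detector responds within $\tau_R$:

$$D\ge\kappa\,ee^\dagger\qquad\text{(doorway coverage)}, \tag{4}$$

$$D\ge\kappa\,\mathbf 1\qquad\text{(complete coverage)}. \tag{5}$$

The second implies the first. Schulman's monitoring apparatus has $D=\kappa\mathbf 1$ and satisfies both.

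The simplest example is a single resonant product level, with $B=0$ and $D=\kappa$. Its survival amplitude $u$ obeys

$$\ddot u+\kappa\dot u+\Omega^2u=0,\qquad u(0)=1,\quad \dot u(0)=0. \tag{6}$$

### 2.2 The shortest lifetime

Following Fleming [4], I measure the lifetime by $\tau_M=\int_0^\infty|x|^2dt$. For exponential decay this is the inverse of the rate.

**The lifetime bound.** *For given $\tau_Z$ and $\tau_R$ there is an amplitude $x_*$ such that every time-independent system (2) with doorway coverage satisfies*

$$\tau_M\ \ge\ \tau_{\min}+\int_0^\infty|x-x_*|^2dt,\qquad \tau_{\min}=\int_0^\infty|x_*|^2dt. \tag{7}$$

*For a fast detector, $\tau_R\le\tau_Z/\sqrt8$, one has $x_*=u$ and*

$$\tau_{\min}=\frac{\tau_Z^2}{4\tau_R}+\tau_R. \tag{8}$$

*For a slow detector, $\tau_R>\tau_Z/\sqrt8$, the value is given parametrically. For $0<\varphi<\pi$ let $\sinh\chi=\sin\varphi$ and*

$$\begin{aligned}m&=\frac{\sqrt2}{\pi}\,(2\sin\varphi-\varphi\cos\varphi-\chi\cosh\chi),\\ q&=\frac{\sqrt2}{\pi}\,(\chi\cosh\chi-\varphi\cos\varphi).\end{aligned} \tag{9}$$

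*Then*

$$\frac{\tau_Z}{2\tau_R}=\sqrt{mq},\qquad \frac{\tau_{\min}}{\tau_Z}=\sqrt{\frac mq}\left[\frac{2q}{3}+\frac{m+2q\sin^2\varphi}{6q^2}\right]. \tag{10}$$

*In both regimes some system attains $\tau_{\min}$. For each individual atom, $\tau_{\min}$ is the infimum of $\tau_M$ over all time-independent apparatus satisfying (4).*

The proof occupies Secs. 2.3–2.6, except for the last sentence, which is proved in Sec. 5.2. The idea of expressing passivity through a reflection coefficient and its sum rules comes from the Bode–Fano theory of electrical matching [16]. The optimality argument is an instance of duality in Hardy spaces [17].

### 2.3 A reflection coefficient and its sum rule

I use three standard facts about the half-plane $\operatorname{Re}s>0$, with boundary points $s=i\nu$ [17].

- The Laplace transform maps $L^2(0,\infty)$ isometrically onto the Hardy space $H^2$, with $\|G\|^2=(2\pi)^{-1}\int|G(i\nu)|^2d\nu$.
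- A bounded analytic function is the Poisson integral of its boundary values, and it lies in $H^2$ if those values are square integrable.
- The product of two $H^2$ functions has zero integral along the boundary.

By (2), the Laplace transform of $x$ is

$$G(s)=\frac1{s+\Sigma(s)},\qquad \Sigma(s)=\Phi^\dagger(s+iB+D)^{-1}\Phi. \tag{11}$$

Let $\xi=(s+iB+D)^{-1}\Phi$, so that $\Sigma=\Omega\,e^\dagger\xi$. Condition (4) gives

$$\operatorname{Re}\Sigma=(\operatorname{Re}s)\|\xi\|^2+\xi^\dagger D\xi\ \ge\ (\operatorname{Re}s+\kappa)\,|\Sigma|^2/\Omega^2 .$$

Since $\xi\neq0$, it follows that $\Sigma\ne0$ and that

$$Z=\frac{\Omega^2}{\Sigma}+\frac{\Omega^2}{s}-\kappa$$

has positive real part. Define $S=(Z-\kappa)/(Z+\kappa)$ and $\beta=2\kappa/\Omega^2$. Then

$$|S|\le1,\qquad G=\frac{S-1+\beta s}{\beta s^2}. \tag{12}$$

As $s\to+\infty$ along the real axis, $s\Sigma\to\Omega^2$, and so $s(1-S)\to2\kappa$. Write the nonnegative function $\operatorname{Re}(1-S)$ as a Poisson integral, multiply by $s$, and use monotone convergence. The result is

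$$\frac1\pi\int_{-\infty}^\infty\operatorname{Re}\,[1-S(i\nu)]\,d\nu=2\kappa. \tag{13}$$

Because $|1-S|^2\le2\operatorname{Re}(1-S)$, we also have $1-S\in H^2$.

### 2.4 The extremal reflection coefficient

I now construct a function $S_*$, analytic in the half-plane and near $0$ and $\infty$, with

$$|S_*|\le1\ \ (\operatorname{Re}s>0),\qquad S_*=1-\beta s+O(s^2)\ \text{ at }0,\qquad S_*=1-\frac{2\kappa}{s}+O(s^{-2})\ \text{ at }\infty. \tag{14}$$

In a suitable unit of time it has the form

$$S_*(s)=\frac{Q(-s)}{P(s)},\qquad Q(s)=1+bs+s^2,\qquad |P(i\nu)|^2=\max\{1,R(\nu)\}, \tag{15}$$

where $b$ is real and $R(\nu)=|Q(i\nu)|^2=1+(b^2-2)\nu^2+\nu^4$. On the boundary, then, $|S_*|^2=\min\{1,R\}$.

For a fast detector, choose units with $\Omega=1$, and take $b=\kappa\ge\sqrt2$ and $P=Q$. Then $R\ge1$, and (14) is immediate.

For a slow detector put

$$a=\sqrt2\sin\varphi,\qquad b=-\sqrt2\cos\varphi,\qquad c=\sqrt2\cosh\chi .$$

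Thus $b^2=2-a^2$ and $c^2=2+a^2$, while $\pi m=2a+b\varphi-c\chi$ and $\pi q=b\varphi+c\chi$. Now $R=1-a^2\nu^2+\nu^4$ is less than 1 precisely for $0<|\nu|<a$. A function with the modulus required in (15) is

$$P(s)=\exp\left[\frac1\pi\int_a^\infty\frac{s\ln R(\nu)}{s^2+\nu^2}\,d\nu\right]. \tag{16}$$

With lower limit $0$, the same formula gives the outer function $1+|b|s+s^2$. Therefore

$$S_*(s)=\frac{1-bs+s^2}{1+|b|s+s^2}\,\exp\left[\frac1\pi\int_0^a\frac{s\ln R(\nu)}{s^2+\nu^2}\,d\nu\right]. \tag{17}$$

Both factors have modulus at most 1 in the half-plane. Equation (16) shows that $S_*$ is analytic near $0$, and (17) that it is analytic near $\infty$.

The expansions require three integrals. Set $\rho_1=b^2(1+\nu^2)/R$ and $\rho_2=c^2(1-\nu^2)/R$. The substitutions $\nu-1/\nu$ and $\nu+1/\nu$ give, respectively,

$$\int_a^\infty\rho_1\,d\nu=b(2\varphi-\pi),\qquad \int_a^\infty\rho_2\,d\nu=-2c\chi .$$

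For $b\ne0$, the integrals over $(0,\infty)$ are $\pi|b|$ and $0$. Next note the identities

$$\frac{\nu R'}{R}=4-\rho_1-\rho_2,\qquad \frac{R'}{\nu R}=\rho_1-\rho_2,\qquad \frac{R'}{\nu^3R}=-\frac{2a^2}{\nu^2}+(1+a^2)\rho_1+(1-a^2)\rho_2 .$$

Integration by parts, with $R(a)=1$, now yields

$$\begin{aligned}
b+|b|-\frac1\pi\int_0^a\ln R\,d\nu&=2m,\\
b+\frac1\pi\int_a^\infty\frac{\ln R}{\nu^2}\,d\nu&=2q,\\
g\equiv b-\frac{b^3}3+\frac1\pi\int_a^\infty\frac{\ln R}{\nu^4}\,d\nu&=\frac23(m+a^2q)-\frac{2a}\pi .
\end{aligned} \tag{18}$$

The case $b=0$ follows by continuity. Expanding (17) at infinity gives $S_*=1-2m/s+O(s^{-2})$. Expanding (15) and (16) at the origin gives

$$\ln S_*=-2qs+\tfrac12a^2s^2+gs^3+O(s^4). \tag{19}$$

The first line of (18) shows that $m>0$. Letting $s\downarrow0$ in (17) gives

$$2q=b+|b|-\frac1\pi\int_0^a\frac{\ln R}{\nu^2}\,d\nu>0 .$$

By (9), the product $mq$ is continuous, with limit $0$ at $\varphi=0$ and limit $2$ at $\varphi=\pi$. For any slow detector we can therefore choose $\varphi$ with $\sqrt{mq}=\kappa/\Omega$, and the argument below applies to any such choice. Fix the unit of time by $\Omega^2=m/q$. Then $\kappa=m$ and $\beta=2q$, which establishes (14).

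### 2.5 Why no system does better

Let $G_*=(S_*-1+\beta s)/(\beta s^2)$. By (14) this function is bounded and is $O(1/s)$ at infinity. It is therefore the transform of some $x_*\in L^2$.

Assume $\tau_M<\infty$, since otherwise there is nothing to prove, and put

$$\delta=G-G_*=\frac{S-S_*}{\beta s^2}.$$

The derivation of (13) applies to $S_*$ as well. Hence $\delta$ and $s^2\delta$ both belong to $H^2$, and so does $(1+s)^2\delta$. Subtracting the two sum rules gives $\int\operatorname{Re}(s^2\delta)\,d\nu=0$.

Now consider

$$F(s)=\frac{P(s)Q(s)-1-\beta s}{\beta s^2}.$$

Since $PQ=Q(s)Q(-s)/S_*(s)$, Eq. (14) shows that $F$ is regular at $0$ and equals $s^2/\beta+O(s)$ at infinity. Also $P$ is bounded on bounded subsets of the half-plane. Thus $(F-s^2/\beta)/(1+s)^2$ lies in $H^2$, and its product with $(1+s)^2\delta$ has zero integral. Combining the two vanishing integrals,

$$\int\operatorname{Re}(F\delta)\,d\nu=0. \tag{20}$$

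On the boundary, $PQ=|P|^2\,\overline{S_*}$. With $\Lambda=|P|^2-1\ge0$, this gives $F=\overline{G_*}+\Lambda\overline{S_*}/(\beta s^2)$, and hence

$$\operatorname{Re}(\overline{G_*}\,\delta)=\operatorname{Re}(F\delta)+\frac{\Lambda}{\beta^2\nu^4}\Big[\,|S_*|^2-\operatorname{Re}(\overline{S_*}S)\Big].$$

Wherever $\Lambda>0$ we have $|S_*|=1\ge|S|$, so the last term is nonnegative. By (20), the cross term in $\|G_*+\delta\|^2$ is then nonnegative too. Therefore $\|G\|^2\ge\|G_*\|^2+\|\delta\|^2$, which is (7).

### 2.6 The value of the bound and a system that attains it

For a fast detector, $G_*=(s+\kappa)/(s^2+\kappa s+1)$. This is the transform of $u$, and its squared norm is $\kappa/2+1/(2\kappa)$. Restoring units gives (8).

For a slow detector define

$$E(s)=\frac{2+(a^2-\beta^2)s^2-2(1+\beta s)S_*(s)}{s^4}.$$

On the boundary, direct expansion gives

$$\beta^2|G_*|^2=\operatorname{Re}E+\frac{|S_*|^2-1+a^2\nu^2}{\nu^4}.$$

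The last term equals $1$ for $|\nu|<a$ and $a^2/\nu^2$ for $|\nu|>a$, so its integral is $4a$.

By (19), the only singular term of $E$ at the origin is $-2\gamma/s$, where $\gamma=g+\beta^3/3$. The function $E+2\gamma/s$ is thus bounded and analytic, and it behaves as $2\gamma/s$ at infinity. Its real part on the boundary is the integrable function $\operatorname{Re}E$. The Poisson argument used for (13), now with dominated convergence, gives $\int\operatorname{Re}E\,d\nu=2\pi\gamma$. Consequently

$$\beta^2\|G_*\|^2=\gamma+\frac{2a}\pi=\frac{\beta^3}3+\frac23(m+a^2q).$$

Inserting $\beta=2q$ and $\Omega=\sqrt{m/q}$ gives (10).

It remains to produce $x_*$ from a Hamiltonian. The function $Z_*=\kappa(1+S_*)/(1-S_*)$ has positive real part. Near the origin it is $\Omega^2/s$ plus an analytic function. Near infinity $S_*(s)S_*(-s)=1$, so $Z_*$ is odd there and equals $s+O(1/s)$. The Herglotz representation of functions with positive real part therefore takes the form

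$$Z_*(s)=s+\frac{\Omega^2}s+h(s),\qquad h(s)=\int\frac{d\mu(\nu)}{s+i\nu}. \tag{21}$$

Here $\mu$ is a finite nonnegative measure of compact support, and $h$ is analytic near $0$. For a fast detector $\mu=0$.

Let $y$ range over $\mathbb Ce\oplus L^2(\mu)$. Give $e$ energy zero, let $W$ be multiplication by $\nu$, let $\Theta e$ be the constant function 1, and take $D=\kappa ee^\dagger$. Eliminating the added levels gives $\Sigma=\Omega^2/(s+\kappa+h)$. Hence $Z=Z_*$ and $x=x_*$.

### 2.7 The jump time as a threshold

Fix an atom with $\tau_L>3\tau_Z/\sqrt8\approx1.06\,\tau_Z$, a condition that ordinary decays satisfy by a wide margin. The right side of (8) decreases strictly from infinity to $3\tau_Z/\sqrt8$ across the fast regime. Beyond that regime $\tau_{\min}$ cannot increase, because condition (4) only gets weaker. So $\tau_{\min}=\tau_L$ has exactly one solution, $4\tau_R=\tau_J^*$, where

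$$\tau_J^*=2\Big(\tau_L-\sqrt{\tau_L^2-\tau_Z^2}\Big)=\frac{2\tau_J}{1+\sqrt{1-\tau_J/\tau_L}}. \tag{22}$$

*If $4\tau_R<\tau_J^*$, every time-independent apparatus with doorway coverage prolongs the life of this atom. If $4\tau_R>\tau_J^*$, some such apparatus shortens it.*

**Remark.** For $\tau_J\ll\tau_L$ we have $\tau_J^*\approx\tau_J$. Schulman's estimate thus has the right numerical coefficient, provided it is read as the boundary of *guaranteed* hindrance. A particular detector may begin to hinder at a longer response time.

## 3 Corroborations and consequences

### 3.1 The two limits

As $\tau_R\to0$, Eq. (8) gives $1/\tau_{\min}\sim4\tau_R/\tau_Z^2$, the rate found in [1,2]. We now know that this rate bounds $1/\tau_M$ for every fast detector, even when the product energies extend far beyond $1/\tau_R$.

The opposite limit is $\varphi\to0$. The integrals over $(0,a)$ in Sec. 2.4 give $m\sim a^5/(15\pi)$ and $q\sim a^3/(3\pi)$, so that

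$$\tau_{\min}\longrightarrow\frac{3\pi}{5\sqrt5}\,\tau_Z\approx0.843\,\tau_Z .$$

This is the constant of Gislason, Sabelli and Wood [6], which was not used in the derivation.

At $\varphi=\pi$ we have $m=q=\sqrt2$, and (10) joins (8) at the value $3\tau_Z/\sqrt8$.

**Remark.** Two levels are not a reliable guide for slow detectors. At $\varphi=\pi/2$, Eq. (10) gives $\tau_R\approx1.15\,\tau_Z$ and $\tau_{\min}\approx0.89\,\tau_Z$. The two-level lifetime at the same response time is about $1.36\,\tau_Z$.

### 3.2 Waiting for the click

What an experimenter records is the click, whose mean time is $\tau_C=\int_0^\infty\|\psi\|^2dt$. Suppose that no state is detected faster than the doorway state, so that

$$\kappa ee^\dagger\le D\le\kappa\mathbf 1 .$$

This includes Schulman's apparatus. *For every time-independent system of this kind,*

$$\tau_C\ \ge\ \tau_{\min}+\tau_R\ \ge\ \sqrt2\,\tau_Z, \tag{23}$$

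*and the two-level system with $\tau_R=\tau_Z/\sqrt8$ gives equality throughout.*

For the first inequality, assume $\tau_C<\infty$. Then $\|\psi\|\to0$, and (3) gives $1\le2\kappa\int\|y\|^2dt$. Hence $\tau_C\ge\tau_M+\tau_R$.

For the second, set $\Omega=1$ and take any system with doorway coverage and finite $\tau_M$. Both $\psi$ and $\dot\psi$ evolve according to (2), and both have initial norm 1. Applying (3) and (4) to each gives

$$\int_0^\infty|\dot x|^2dt\le\tau_R,\qquad \int_0^\infty|\ddot x|^2dt\le\tau_R .$$

It follows that $x$ and $\dot x$ vanish at infinity. Since $x(0)=1$ and $\dot x(0)=0$, integration by parts shows that for any $r>0$,

$$0\le\int_0^\infty|\ddot x+\sqrt2\,r\dot x+r^2x|^2dt=\int_0^\infty|\ddot x|^2dt+r^4\tau_M-\sqrt2\,r^3 .$$

Choose $r^3=\sqrt8\,\tau_R$. Then $\tau_M\ge3/(\sqrt8\,r)$, and

$$\tau_M+\tau_R\ge\frac{3/r+r^3}{\sqrt8}\ge\sqrt2 .$$

Applying this to the extremal system proves (23). The equality case follows from (8), since $\tau_C=\tau_M+\tau_R$ when $D=\kappa\mathbf 1$.

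For fast detectors, (23) reads $\tau_C\ge2\tau_R+\tau_Z^2/(4\tau_R)$. The right side is the resonant two-level detection time computed in [11], and its minimum $\sqrt2\,\tau_Z$ appears as an example in [8]. What is new is that no arrangement of additional levels can improve on it.

The smaller constant $1.376$ of [8] is optimal among unrestricted absorbers. Equation (23) shows that to get below $\sqrt2$, a detector must respond to some other state faster than to the doorway state.

## 4 Passage time

### 4.1 Fleming's bound with a detector

For this section assume complete coverage, with $\kappa=0$ allowed. Both $B$ and $D$ may now depend on time, provided the evolution is well defined.

**The passage bound.** *Up to the first zero of $u$, the ratio $|x(t)|/u(t)$ is nondecreasing. In particular, $|x(t)|\ge u(t)$ there.*

To see this, write $X=|x|$ and

$$Y(t)=\Omega\int_0^te^{-\kappa(t-t')}X(t')\,dt'.$$

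By (5), the propagator generated by $B-iD$ has norm at most $e^{-\kappa(t-t')}$. The second equation in (2) therefore gives $\|y\|\le Y$. The function $X$ is Lipschitz, and almost everywhere

$$\dot X\ge-\Omega Y,\qquad \dot Y=\Omega X-\kappa Y .$$

Put $v=-\dot u/\Omega$. Then $\dot v=\Omega u-\kappa v$ and $v(0)=0$, so $v\ge0$ up to the first zero of $u$. The combination $w=vX-uY$ starts at zero and obeys

$$\dot w=-\kappa w+v(\dot X+\Omega Y)\ge-\kappa w .$$

Hence $w\ge0$. Finally,

$$u^2\frac{d}{dt}\frac Xu=u\dot X+\Omega vX\ge\Omega w\ge0,$$

which proves the assertion.

When $4\tau_R>\tau_Z$, define $\alpha\in[0,\pi/2)$ by $\sin\alpha=\tau_Z/(4\tau_R)$. The solution of (6) is

$$u(t)=e^{-\kappa t/2}\,\frac{\cos(\Omega t\cos\alpha-\alpha)}{\cos\alpha}.$$

The survival amplitude therefore cannot vanish before

$$\tau_P^*=\tau_Z\,\frac{\pi/2+\alpha}{\cos\alpha}. \tag{24}$$

Without a detector this is $\tau_P$. With one it is strictly larger, and it diverges as $4\tau_R\downarrow\tau_Z$.

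When $4\tau_R\le\tau_Z$, the ratio $\varrho=-\dot u/u$ obeys $\dot\varrho=\Omega^2-\kappa\varrho+\varrho^2$, with $\varrho(0)=0$. It stays below the smaller root of the right side. Thus $u$ has no zero, and *the passage is never completed*. Moreover, at every instant,

$$-\frac{d}{dt}\ln|x|^2\ \le\ \frac{4\tau_R}{\tau_Z^2}\cdot\frac{2}{1+\sqrt{1-16\tau_R^2/\tau_Z^2}}. \tag{25}$$

The two-level system attains (24), and it approaches equality in (25) at long times. The passage time and the Zeno rate, derived separately in [1], are the undamped and strongly damped limits of one inequality.

**Remark.** The comparison of amplitudes does not need the broad-continuum idealization. For $D=0$ and constant $B$, suppose only that $|\Phi^\dagger e^{-iBt}\Phi|\le k(t)$, with $k$ continuous. Let $\dot u_k=-k*u_k$ and $u_k(0)=1$, where the star denotes convolution on $[0,t]$. Then $f=\dot X+k*X\ge0$, and variation of constants gives $X=u_k+u_k*f$. So $|x|\ge u_k$ up to the first zero of $u_k$. This is the usual comparison argument for Volterra equations.

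### 4.2 Implications for measurement

In Schulman's measurement theory, a decay is registered only when the undecayed amplitude has vanished altogether. He accordingly proposed looking for an absence of decays before $\tau_P$ [1].

With complete coverage, the same reasoning excludes decays throughout the longer interval $\tau_P^*$, which the experimenter can adjust. For $4\tau_R\le\tau_Z$ it excludes them at all finite times, however the environment modulates $\Theta$ and $W$. Ordinary quantum mechanics continues to predict clicks, so within this model the proposed test no longer needs time resolution on the scale of $\tau_Z$. Fluctuations that enlarge $\Phi$ or spoil (5) are outside the argument.

**Remark.** With only doorway coverage, amplitude can be stored in unwatched levels, and (24) is not asserted. There is still a restriction. If $x(T)=0$, then (3), (4) and the Schwarz inequality give $1\le T\int_0^T|\dot x|^2dt\le T\Omega^2/(2\kappa)$. Hence $T\ge\tau_Z^2/\tau_R$. I do not claim that this is optimal.

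## 5 Special states for any atom

The extremal systems found so far have a single resonant product level. One might hope that knowing the form factor of a real atom would lead to stronger bounds. It does not, as long as the apparatus may be chosen freely.

### 5.1 Removing the factor $\sqrt2$

Schulman's special state attaches one apparatus level to each product level, with $\Theta=W=\omega$. I keep his pairing and change its proportions:

$$B_\lambda=\begin{pmatrix}1&\lambda\\ \lambda&\lambda^2\end{pmatrix}\otimes\omega,\qquad \epsilon=\frac1{1+\lambda^2}.$$

The $2\times2$ matrix has eigenvalues $0$ and $1/\epsilon$, and its first basis vector has weights $1-\epsilon$ and $\epsilon$ on the two eigenvectors. Therefore

$$\Phi^\dagger e^{-iB_\lambda t}\Phi=(1-\epsilon)\,\Omega^2+\epsilon\,\Phi^\dagger e^{-i\omega t/\epsilon}\Phi. \tag{26}$$

At $\lambda=1$ the constant term is $\Omega^2/2$, which is the origin of the $\sqrt2$ in [1].

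Take $D=\kappa\mathbf 1$, with $\kappa=0$ allowed. Eliminating $y$ gives $\dot x=-(\Omega^2e^{-\kappa t}+K_1)*x$, where $|K_1|\le2\epsilon\Omega^2$ by (26). Variation of constants gives $x-u=-u*K_1*x$. Since $|u|\le1$ and $|x|\le1$,

$$|x(t)-u(t)|\le\frac{(t/\tau_Z)^2}{1+\lambda^2}. \tag{27}$$

*Every atom can thus be made to follow $u$ as closely as desired, on any finite interval, by a fixed apparatus acting only on its decay products.* For $\kappa=0$, the survival probability at $\tau_P$ itself is at most $\pi^4/[16(1+\lambda^2)^2]$.

### 5.2 Approaching the shortest lifetime

Start from $B_\lambda$ and couple the levels $L^2(\mu)$ of Sec. 2.6 to the doorway state, just as was done there. Take $D=\kappa ee^\dagger+\eta\mathbf 1$ with $0<\eta<1$, and choose $\lambda$ so that $\epsilon=\eta^2$. This apparatus satisfies (4). Eliminating the added levels gives

$$\frac{\Omega^2}{\Sigma(s)}=\frac1{\sigma(s+\eta)}+\kappa+h(s+\eta),\qquad \sigma(z)=e^\dagger(z+iB_\lambda)^{-1}e .$$

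Equation (26) implies $|\sigma(z)-1/z|\le2\epsilon/\operatorname{Re}z$. As $\eta\to0$, therefore, $1/\sigma(s+\eta)\to s$ uniformly on bounded subsets of the closed half-plane. Also $h(s+\eta)\to h(s)$ almost everywhere on the boundary, and uniformly near the origin. It follows that $G\to G_*$ almost everywhere on the boundary.

The limiting value of $\Sigma(0)$ is $\Omega^2/(\kappa+h(0))\ne0$, so for small $\eta$ the functions $G$ are uniformly bounded near the origin. Elsewhere (12) gives

$$|G|\le\frac{2+\beta|s|}{\beta|s|^2}.$$

Hence $G\in H^2$, and dominated convergence gives $\tau_M\to\tau_{\min}$. This completes the proof of the lifetime bound.

**Remark.** For a fast detector one may instead use the apparatus of Sec. 5.1. There $\Sigma=\Omega^2\sigma(s+\kappa)$ tends uniformly to $\Omega^2/(s+\kappa)$ as $\lambda\to\infty$, and the same domination applies. So (8) is optimal for every atom even within Schulman's class $D=\kappa\mathbf 1$.

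## 6 Discussion

Two numbers, the energy spread of the initial state and the response time of the detector, determine how quickly a watched decay can occur. For fast detectors the extremal system has two levels. At $\tau_R=\tau_Z/\sqrt8$ its character changes: slower detectors are best assisted by additional levels, described by (21), and the lifetime follows (10).

Both of Schulman's times are sharpened as a result. The jump time becomes the threshold (22), below which hindrance is unavoidable. The passage time becomes (24), which depends on the detector although the energy spread does not.

The hypotheses should be kept in view. The lifetime bound assumes a time-independent apparatus, an absorption operator without memory, and coverage of the whole doorway state. A detector blind to part of the emitted spectrum does not satisfy (4). The constructions of Sec. 5 use large couplings, so a limit on available coupling strength could lead to stronger bounds.

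Two optimizations also remain open. For slow detectors with complete coverage, (10) is valid, but I have shown it optimal only for doorway coverage. Conversely, I have found the optimal passage time only for complete coverage.
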